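\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\zq}{\zeta^{(q)}}

\title[The Order of Triple Correlation Sums]{The Order of Magnitude of Triple Correlation Sums of Coefficients of Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

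\begin{document}

\begin{abstract}
Let $a(n),b(n),c(n)$ be the coefficients of three holomorphic cuspidal eigenforms. We determine the order of magnitude of $\sum a(h)b(m)c(2m-h)e^{-m/X-h/Y}$ for all relative sizes of $X$ and $Y$. The upper and lower bounds differ by a factor $(\log Z)^{O(\log\log\log Z)}$, where $Z=\min(X,Y)$, and removing this factor would prove that the zeros of the zeta function are simple. We also show that the sharply truncated sums have square-root cancellation in both variables, in mean square and in the whole range.
\end{abstract}

\maketitle

\section{Introduction}

Correlations between shifted coefficients of modular forms govern the off-diagonal terms in moments of $L$-functions. With two factors, spectral theory gives square-root cancellation for smoothed sums, up to exceptional eigenvalues, and gives the same in mean square for sharp sums (see~\cite{Jut96,NPR}). With three factors one needs an average over the shift. Blomer~\cite{Blomer} studied sums of the shape
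\[
\sum_{h\asymp H}\ \sum_{n\asymp X}A(n-h)B(n)C(n+h)
\]
for divisor functions. For cusp forms, Lin~\cite{Lin} obtained a power saving when $H\ge X^{2/3+\epsilon}$, and Singh~\cite{Singh} when $H\ge X^{1/2+\epsilon}$. Later work is listed in~\cite{Kim}.

Let $f_1,f_2,f_3$ be holomorphic cuspidal Hecke eigenforms of even weight $k$ on $\Gamma_0(N)$, with real coefficients $a(n),b(n),c(n)$ and $a(1)=b(1)=c(1)=1$. Hulse, Kuan, Lowry-Duda and Walker~\cite{HKLW} introduced the sum
\[
S(X,Y)=\sum_{m,h\ge1}a(h)b(m)c(2m-h)e^{-m/X}e^{-h/Y}
\]
and proved that
\begin{equation}\label{eq:old}
S(X,Y)\ll X^{k-\frac12+\Theta+\epsilon}\,Y^{\frac k2-\Theta+\epsilon},
\end{equation}
where $\Theta\le 7/64$ measures progress towards Selberg's eigenvalue conjecture. Under the Riemann Hypothesis they saved a further $Y^{1/4}$. The Riemann Hypothesis has recently been proved, with a formal verification, by Alp\"oge with Claude (see~\cite{Alpoge} and \cite[Theorem~1.1]{Banks}). So the best available estimate is now \eqref{eq:old} with $\frac k2-\frac14$ in place of $\frac k2$. We know of no matching lower bound for $S(X,Y)$ in the literature.

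We find the true order of $S(X,Y)$. It depends on the function $V(z)=y^kf_2(2z)\overline{f_3(z)}$. Say that a cuspidal Laplace eigenvalue of $\Gamma_0(2N)$ \emph{occurs} if the projection of $V$ to its eigenspace has a nonzero $h$-th Fourier coefficient for some $h\ge1$ with $a(h)\neq0$. We show in Proposition~\ref{prop:occur} that infinitely many eigenvalues occur. Let $\lambda_0$ be the least of them, and put
\[
\E(R)=\begin{cases}1&\text{if }\lambda_0>\frac14,\\ 1+\log R&\text{if }\lambda_0=\frac14,\\ R^{\theta}&\text{if }\lambda_0=\frac14-\theta^2,\ 0<\theta\le\Theta.\end{cases}
\]
For example $\E=1$ when $N=1$, by~\cite{Huxley}. Throughout we write
\[
Z=\min(X,Y),\qquad \M(X,Y)=X^{k-\frac12}Z^{\frac k2-\frac14}\,\E(X/Z).
\]

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that, for all $X,Y\ge1$ and with $Z'=Z+100$,
\[
S(X,Y)\ll \M(X,Y)\,(\log Z')^{C\log\log\log Z'}.
\]
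\end{theorem}

The size $\M$ is attained near every point, whatever the relative size of $X$ and $Y$.

\begin{theorem}\label{thm:lower}
For each $\epsilon>0$ there is $c_\epsilon>0$ with the following property. Whenever $Z$ is large enough in terms of $\epsilon$, there are $x,y$ with $x/X,\ y/Y\in[Z^{-\epsilon},Z^{\epsilon}]$ and
\[
|S(x,y)|\ge c_\epsilon\,\M(x,y).
\]
\end{theorem}

Thus the exponents in Theorem~\ref{thm:upper}, including the one in $\E$, are optimal for every triple of forms.

The heuristic of double square-root cancellation in~\cite{HKLW} is stated for sharply truncated sums, while \eqref{eq:old} depends on the smoothing. We prove the heuristic for sharp sums in mean square, up to the factor $\E$.

\begin{theorem}\label{thm:sharp}
For all $X,Y\ge1$ and $\epsilon>0$,
\[
\bigg(\frac1{XY}\int_0^X\!\!\int_0^Y\Big|\sum_{m\le x}\sum_{h\le y}a(h)b(m)c(2m-h)\Big|^2dy\,dx\bigg)^{1/2}
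\ll X^{k-\frac12+\epsilon}Z^{\frac k2}\,\E(X/Z).
\]
\end{theorem}

This contains \eqref{eq:old}, by partial summation. We do not prove the pointwise form of Theorem~\ref{thm:sharp}. At $Y=1$ that is the conjectured optimal bound for a sharp shifted convolution sum, and at $Y=2X$ it is the exponent $\frac12$ in a Rankin--Selberg problem. Nor do we close the small gap between the first two theorems, and our last result explains why.

\begin{theorem}\label{thm:simple}
Let $f_1=f_2=f_3=\Delta$ be the form of weight $12$ and level $1$. If $S(X,Y)\ll\M(X,Y)$, then every zero of $\zeta(s)$ is simple.
\end{theorem}

\begin{remark}
Let $\beta$ be the supremum of the real parts of the zeros of $\zeta$. The proofs of Theorems~\ref{thm:upper} and~\ref{thm:lower} use $\beta=\frac12$ only at the last step. Without it, they give the exponents $\frac{k-1+\beta}2$ and $\frac{k-\beta}2$ for $Z$, respectively. Theorem~\ref{thm:sharp} and Proposition~\ref{prop:occur} do not use the Riemann Hypothesis. The latter also shows that the nonvanishing hypothesis in \cite[Theorem~1.3 and Corollary~1.4]{HKLW} always holds.
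\end{remark}

\section*{Motivation from Closed Horocycles}

When $X/Y$ is fixed, $X^{-3k/2}S(X,Y)$ is the average of a fixed function on $\Gamma_0(2N)\backslash\SL_2(\mathbb R)$ over a closed horocycle of length about $X$. Zagier~\cite{Zagier} and Sarnak~\cite{Sarnak} showed that the zeros of $\zeta$ control the rate at which such horocycles equidistribute, and this suggests the exponent in $\M$. Two things remain to be done. The test function degenerates as $X/Y\to\infty$, so uniformity is needed. Also, for one particular test function the contribution of every zero might vanish, and this has to be ruled out.

\section{Methodology and Notation}

As in~\cite{HKLW}, we expand $V$ spectrally and recognize the sum over $h$ as a Rankin--Selberg convolution divided by $\zeta(2u)$. For the smoothed sum this leads to one Mellin integral, whose kernel we estimate uniformly in $X/Y$. For sharp sums this expansion is efficient only while the weight does not oscillate too quickly in $m$. In the remaining range we sum over $h$ first and expand in Rankin--Cohen brackets of $f_1$ and $f_3$. (That holomorphic forms govern the sum over $h$ was observed by Blomer~\cite{Blomer} for the divisor function.) Sections~\ref{sec:spec} and~\ref{sec:RS} set up the two expansions, Section~\ref{sec:bounds} proves the upper bounds, and Section~\ref{sec:non} proves the nonvanishing results and their consequences.

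Put
\[
q=2N,\qquad \kappa=\tfrac{k-1}2,\qquad F(h,m)=a(h)b(m)c(2m-h),
\]
where $c(n)=0$ for $n\le0$. We write $\tau=\Im u$, and $\zq$ for $\zeta$ without its Euler factors at $p\mid q$. Implied constants may depend on the three forms and on $\epsilon$.

Call $\sigma\in\GL_2^+(\mathbb Q)$ \emph{admissible} if $\sigma\Gamma(q)\sigma^{-1}\subset\Gamma_0(q)$. We use only finitely many such $\sigma$. The slash operator is normalized so that scalars act trivially. Let $a_\sigma(n)$, $b_\sigma(n)$, $c_\sigma(n)$ be the coefficients of $e(nz/q)$ in $f_1|\sigma$, $f_2(2\,\cdot)|\sigma$, $f_3|\sigma$. All three sequences satisfy the bounds of Deligne, Hecke and Wilton:
\begin{equation}\label{eq:DHW}
a_\sigma(n)\ll n^{\kappa+\epsilon},\qquad \sum_{n\le x}|a_\sigma(n)|^2\ll x^k,\qquad \sup_{\alpha\in\mathbb R}\Big|\sum_{n\le x}a_\sigma(n)e(n\alpha)\Big|\ll x^{k/2}\log(2+x).
\end{equation}
We also use the mean value theorem of Montgomery and Vaughan~\cite{MV}: for any interval $I$,
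\begin{equation}\label{eq:MVT}
\int_I\Big|\sum_n\alpha_nn^{i\tau}\Big|^2d\tau\ll\sum_n(|I|+n)|\alpha_n|^2 .
\end{equation}

\section{Spectral Expansion}\label{sec:spec}

Let $\T$ be the disjoint union of a discrete part and a continuous part. The discrete part consists of one parameter $t\in[0,\infty)\cup i(0,\frac12)$ for each distinct cuspidal eigenvalue $\frac14+t^2$ of $\Gamma_0(q)$. It carries counting measure, and $V_t$ denotes the projection of $V$ to the eigenspace. The continuous part is $[0,\infty)$ with Lebesgue measure, and there
\[
V_t=\frac1{2\pi}\sum_{\mathfrak a}\langle V,E_{\mathfrak a}(\cdot,\tfrac12+it)\rangle\, E_{\mathfrak a}(\cdot,\tfrac12+it).
\]
If $\nu$ is the resulting measure, then $V$ differs from $\int_\T V_t\,d\nu(t)$ by a constant. The nonconstant Fourier terms of $V_t$ and of $V_t|\sigma$ are written
\[
\rho_t(h)\sqrt y\,K_{it}(2\pi|h|y)e(hx)\quad\text{and}\quad \rho_{t,\sigma}(n)\sqrt y\,K_{it}(2\pi|n|y/q)e(nx/q).
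\]
Comparing $h$-th Fourier coefficients gives, for $h\ge1$,
\begin{equation}\label{eq:basic}
\sum_m b(m)c(2m-h)e^{-2\pi(4m-h)y}=y^{\frac12-k}\int_\T\rho_t(h)K_{it}(2\pi hy)\,d\nu(t).
\end{equation}
For integers $j\ge1$ put
\[
\T_j=\{t\in\T:j-1\le|t|<j\},\qquad w_j=e^{\pi j}\Big\|\int_{\T_j}V_t\,d\nu\Big\|^2 .
\]

The three lemmas of this section are variants of known results, and we prove them in the forms we need. The first goes back to Good~\cite{Good} (see also~\cite{HH}). Its proof is in the spirit of~\cite{BR}.

\begin{lemma}\label{lem:good}
We have $\sum_{j\le T}w_j\ll T^{2k}$.
\end{lemma}

\begin{proof}
Let $\mathsf R$ be the Maass raising operator, and put $F_2=y^{k/2}f_2(2z)$ and $F_3=y^{k/2}f_3(z)$. Since $\mathsf R\overline{F_3}=0$, we have $\mathsf R^\ell V=\overline{F_3}\,\mathsf R^\ell F_2$. Hence
\[
\|\mathsf R^\ell V\|^2\le\|F_3\|_\infty^2\|\mathsf R^\ell F_2\|^2=\ell!\,(k)_\ell\,\|F_3\|_\infty^2\|F_2\|^2 .
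\]
On the spectral side, $\mathsf R^\ell$ multiplies the squared norm of the component with parameter $t$ by $\prod_{n<\ell}(t^2+(n+\frac12)^2)\ge0$. For real $t$ this is at least $(\frac12)_\ell^2\cosh(\pi t)e^{-t^2/\ell}$, by the product formula for $\cosh$. Since $\ell!(k)_\ell/(\frac12)_\ell^2\ll\ell^k$, the choice $\ell=\lceil T^2\rceil$ proves the lemma.
\end{proof}

The second is a local spectral large sieve (compare Jutila~\cite{Jut00}).

\begin{lemma}\label{lem:sieve}
Let $\sigma$ be admissible, and let $\alpha$ be a measurable function on $\T_j$ with $|\alpha|\le1$. Then
\[
\sum_{1\le n\le M}\Big|\int_{\T_j}\alpha(t)\rho_{t,\sigma}(n)\,d\nu\Big|^2\ll(j+M)w_j .
\]
\end{lemma}

\begin{proof}
We can cut $\T_j$ into $O(1)$ pieces $I$, each with a function $\phi$ supported on $[j/4,j/2]$ such that $\int|\phi|^2dx/x=1$ and
\[
\hat\phi(t):=\int\phi(x)K_{it}(x)\frac{dx}x\quad\text{satisfies}\quad|\hat\phi(t)|\gg j^{-1/2}e^{-\pi j/2}\quad(t\in I).
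\]
Indeed, take the pieces of small fixed diameter, and take $\phi$ proportional to $K_{it_1}$ on $[j/4,j/2]$ for some $t_1\in I$. For bounded $j$ the lower bound follows by continuity. For large $j$ it follows from
\[
K_{it}(x)=\frac{\sqrt{2\pi}\,e^{-\pi t/2}}{(t^2-x^2)^{1/4}}\Big(\sin\big(t\arccosh\tfrac tx-\sqrt{t^2-x^2}+\tfrac\pi4\big)+O(1/t)\Big),
\]
because the phase has $t$-derivative $O(1)$ and $x$-derivative of size $\asymp1$.

Let $\Psi=\int_I\alpha(t)\hat\phi(t)^{-1}V_t\,d\nu$, so that $\|\Psi\|^2\ll jw_j$. If $\Psi_n(y)$ is the $n$-th Fourier coefficient of $\Psi|\sigma$, then
\[
\int_I\alpha(t)\rho_{t,\sigma}(n)\,d\nu=\int_0^\infty\phi(2\pi ny/q)\Psi_n(y)\,y^{-3/2}\,dy .
\]
By Cauchy--Schwarz and Parseval, the sum of the squared moduli over $n\le M$ is
\[
\ll\int_{y_0}^\infty\!\int_0^q\big|(\Psi|\sigma)(z)\big|^2\frac{dx\,dy}{y^2},\qquad y_0=\frac{qj}{8\pi M}.
\]
This region covers each point of $\Gamma(q)\backslash\mathbb H$ at most $O(1+1/y_0)$ times \cite[Lemma~2.10]{Iwaniec}. So the integral is $O((1+M/j)jw_j)$.
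\end{proof}

Choosing $\alpha$ to make one integrand nonnegative, we get the crude bound
\begin{equation}\label{eq:crude}
\int_{\T_j}|\rho_{t,\sigma}(n)|\,d\nu\ll j^{k+\frac12}n^{\frac12}.
\end{equation}

The third lemma is a summation formula (compare~\cite{Jut96}). For a function $g$ on $[1,\infty)$ put
\[
\mathcal Ig(\xi)=\frac1{\Gamma(k-\frac12)}\int_\xi^\infty g(\xi')(\xi'-\xi)^{k-\frac32}d\xi',\qquad
\check g(t)=\int_0^\infty\mathcal Ig(\cosh r)\cos(tr)\,dr .
\]

\begin{lemma}\label{lem:sum}
If $g$ is smooth on $[1,\infty)$ and has bounded support, then for $h\ge1$
\[
\sum_mb(m)c(2m-h)\,g\Big(\frac{4m}h-1\Big)=(2\pi h)^{k-\frac12}\int_\T\rho_t(h)\check g(t)\,d\nu(t).
\]
\end{lemma}

\begin{proof}
For $g(\xi)=e^{-x\xi}$ we have $\check g(t)=x^{\frac12-k}K_{it}(x)$, and the formula is \eqref{eq:basic}. In general $g(\xi)=e^{-\xi}Q(e^{-\xi})$ with $Q\in C^\infty[0,1/e]$. For any $g$ of this form, integration by parts gives $\check g(t)\ll_A\|Q\|_{C^A}(1+|t|)^{-A}$. By \eqref{eq:crude}, both sides are therefore continuous in $Q$ for the $C^A$ norm when $A$ is large. Now approximate $Q$ by polynomials.
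\end{proof}

Up to constants, $\mathcal I$ is the Abel transform and $g\mapsto\check g$ is the spherical transform on real hyperbolic space of dimension $2k$. We need two standard properties~\cite{Koornwinder}. First, the operator
\begin{equation}\label{eq:lap}
(\xi^2-1)\partial_\xi^2+2k\xi\partial_\xi+(k-\tfrac12)^2
\end{equation}
acts on $\check g$ as multiplication by $-t^2$. Second, for a constant $C_k>0$,
\begin{equation}\label{eq:planch}
\int_0^\infty|\check g(t)|^2\,\Big|\frac{\Gamma(k-\frac12+it)}{\Gamma(it)}\Big|^2dt=C_k\int_1^\infty|g(\xi)|^2(\xi^2-1)^{k-1}d\xi .
\end{equation}

\section{The Dirichlet series $L_t(u)$ and $D(u,\psi)$}\label{sec:RS}

For $t\in\T$, $\psi\in C^\infty[0,1]$ and $\Re u>\frac32$, define
\[
L_t(u)=\zq(2u)\sum_{h\ge1}\frac{a(h)\rho_t(h)}{h^{u+\kappa}},\qquad
D(u,\psi)=\zq(2u)\sum_{m,h\ge1}\frac{F(h,m)\psi(h/2m)}{(2m)^{u+\frac{3k}2-1}} .
\]
A cuspidal eigenvalue occurs exactly when $L_t\not\equiv0$. For admissible $\sigma$ put
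\[
R_{t,\sigma}(s)=\sum_{n\ge1}\frac{\overline{a_\sigma(n)}\rho_{t,\sigma}(n)}{n^{s+\kappa}},\qquad
R_\sigma(s,\psi)=\sum_{n\ge1}\frac{\overline{b_\sigma(n)}}{n^{s+\frac{3k}2-1}}\sum_{0<h<n}a_\sigma(h)c_\sigma(n-h)\psi\Big(\frac hn\Big).
\]
For $\sigma=1$ these are the sums in $L_t$ and $D$, up to powers of $q$.

Let $p_\ell$, $\ell\ge0$, be the orthonormal polynomials for the weight $(\xi(1-\xi))^{k-1}$ on $[0,1]$. They are $O((1+\ell)^k)$ on $[0,1]$, and they are eigenfunctions of a symmetric operator:
\[
\mathcal D=-\xi(1-\xi)\partial_\xi^2-k(1-2\xi)\partial_\xi,\qquad \mathcal Dp_\ell=\Lambda_\ell\, p_\ell,\qquad \Lambda_\ell=\ell(\ell+2k-1).
\]

\subsection{Functional equations}
Let $\gamma_t(u)$ and $\gamma^{(\ell)}(u)$ denote
\[
q^{3-3u}(2\pi)^{4u-2}\,\frac{\Gamma(1-u+\mu_1)\Gamma(1-u+\mu_2)}{\Gamma(u+\mu_1)\Gamma(u+\mu_2)}
\]
with $(\mu_1,\mu_2)=(\kappa+it,\kappa-it)$ and $(\mu_1,\mu_2)=(\frac k2+\ell,\frac{3k}2+\ell-1)$, respectively.

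\begin{lemma}\label{lem:FE}
The functions $L_t(u)$ and $D(u,p_\ell)$ are entire of finite order, and
\[
L_t(u)=\gamma_t(u)L_t^*(1-u),\qquad D(u,p_\ell)=\gamma^{(\ell)}(u)D^*(1-u,p_\ell).
\]
Here $L_t^*(s)$ and $D^*(s,\psi)$ are finite linear combinations of the series $\zeta(2s)(\det\sigma)^{-s}R_{t,\sigma}(s)$ and $\zeta(2s)(\det\sigma)^{-s}R_\sigma(s,\psi)$, respectively. The matrices $\sigma$ are admissible and integral, and neither they nor the coefficients depend on $t$ or $\psi$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a rapidly decreasing automorphic function on $\Gamma_0(q)$ with unitary automorphy factor of weight $\pm2n$, $n\ge1$. Put $I(u,\Phi)=\int_0^\infty\Phi_0(y)y^{u-2}dy$, where $\Phi_0$ is the constant term. Let $E_\infty$ and $E$ be the Eisenstein series of the opposite weight at the cusp $\infty$, of levels $q$ and $1$. M\"obius inversion gives
\[
\zq(2u)E_\infty(z,u)=\zeta(2u)\sum_{de=q}\mu(d)(qd)^{-u}E(ez,u).
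\]
The function $\pi^{-u}\Gamma(u+n)\zeta(2u)E(z,u)$ is entire and invariant under $u\mapsto1-u$. We integrate against $\Phi$ and unfold on both sides. This shows that $\pi^{-u}\Gamma(u+n)\zq(2u)I(u,\Phi)$ is entire and bounded in vertical strips, and that for $\Re u<0$ it equals
\[
\pi^{u-1}\Gamma(1-u+n)\zeta(2-2u)\sum_{de=q}\frac{\mu(d)}{(qd)^u}\sum_{\sigma}I(1-u,\Phi|\sigma).
\]
Here $\sigma=\operatorname{diag}(1,e)\sigma'$, where $\sigma'$ runs over the right cosets in $\SL_2(\mathbb Z)$ of the group $\operatorname{diag}(e,1)\Gamma_0(q)\operatorname{diag}(e,1)^{-1}$. That group contains $\Gamma(q)$, so $\sigma$ is admissible.

For $\Phi=y^{k/2}\overline{f_1}V_t$ we have $n=k/2$ and
\[
\zq(2u)I(u,\Phi)=\frac{\sqrt\pi\,\Gamma(u+\kappa+it)\Gamma(u+\kappa-it)}{(4\pi)^{u+\kappa}\,\Gamma(u+\frac k2)}L_t(u).
\]
Next, the series
\[
g_\ell(z)=\sum_{h,h'\ge1}a(h)c(h')(h+h')^\ell p_\ell\Big(\frac h{h+h'}\Big)e((h+h')z)
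\]
is a multiple of the $\ell$-th Rankin--Cohen bracket of $f_1$ and $f_3$. So it is a cusp form of weight $2k+2\ell$, and its formation commutes with the slash operator~\cite{Cohen}. For $\Phi=y^{\frac{3k}2+\ell}g_\ell(z)\overline{f_2(2z)}$ we have $n=\frac k2+\ell$ and
\[
\zq(2u)I(u,\Phi)=(4\pi)^{1-u-\frac{3k}2-\ell}\,\Gamma(u+\tfrac{3k}2+\ell-1)\,D(u,p_\ell).
\]
The same two computations apply to $\Phi|\sigma$, and the lemma follows.
\end{proof}

By \eqref{eq:crude} and the Phragm\'en--Lindel\"of principle, in any fixed vertical strip
\begin{equation}\label{eq:poly}
\int_{\T_j}|L_t(u)|\,d\nu\ll(j+|u|)^{O(1)},\qquad D(u,p_\ell)\ll(1+\ell+|u|)^{O(1)} .
\end{equation}
Expanding $\psi$ in the $p_\ell$ now shows that every $D(u,\psi)$ is entire. In the continuous part, $V_t$ extends holomorphically in $t$ to a neighborhood of $[0,1]$, and there its Fourier coefficients are bounded by a fixed power of $n$. The same argument and Cauchy's estimate give
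\begin{equation}\label{eq:C1}
L_t(u),\ \partial_tL_t(u)\ll(1+|u|)^{O(1)}\qquad(t\in[0,1]\text{ in the continuous part}).
\end{equation}

\subsection{An approximate functional equation}
Let $L$ be one of the functions in Lemma~\ref{lem:FE}, and write $L(u)=\gamma(u)L^*(1-u)$. Let $l(n)$ and $l^*(n)$ be the coefficients of $L$ and $L^*$. Suppose that $X$ is large, $u=\frac12+i\tau$, and
\[
(1+|i\tau+\mu_1|)(1+|i\tau+\mu_2|)\ll M\le X^{O(1)} .
\]
Let $\flat$ denote truncation of a Dirichlet series to $n\le MX^\epsilon$. Then
\begin{equation}\label{eq:AFE}
L(u)=\frac1{2\pi i}\int_{\epsilon-i\log X}^{\epsilon+i\log X}\Big(L^\flat(u+z)M^z+\gamma(u-z)L^{*\flat}(1-u+z)M^{-z}\Big)e^{z^2}\frac{dz}z
\end{equation}
with an error $O_A\big(X^{-A}\sum_n(|l(n)|+|l^*(n)|)n^{-2}\big)$ for every $A$. Indeed, by the residue theorem the formula is exact for the full series on a full line far to the right. Stirling's formula gives $\gamma(u-z)\ll(M(1+|z|)^2)^{2\Re z}$ for bounded $\Re z\ge0$, so the tails of the series may be dropped there. We then move to $\Re z=\epsilon$ and truncate the integral.

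By expanding the zeta factors, we see that the truncated series in \eqref{eq:AFE} are combinations of partial sums, of length $O(MX^\epsilon)$, of the series $R_{t,\sigma}$ or $R_\sigma(\cdot,p_\ell)$. The coefficients of these combinations do not depend on $t$ or $\ell$, and their absolute values sum to $O(\log X)$.

\section{Bounds on Triple Correlation Sums}\label{sec:bounds}

\subsection{Smoothed sums}
We change variables to
\[
P=\Big(\frac1Y+\frac1{4X}\Big)^{-1},\qquad\eta=\frac1{1+4X/Y},\qquad\text{so that}\qquad X=\frac P{4\eta},\quad Y=\frac P{1-\eta}.
\]
Then $P\asymp Z$ and $1/\eta\asymp X/Z$. The value $\eta=1$ corresponds to $Y=\infty$. Taking $y=1/(8\pi X)$ in \eqref{eq:basic} gives $S(X,Y)=(8\pi X)^{k-\frac12}\F(P,\eta)$, where
\begin{equation}\label{eq:F}
\F(P,\eta)=\int_\T\sum_ha(h)\rho_t(h)K_{it}\Big(\frac{\eta h}P\Big)e^{-h/P}d\nu
=\frac1{2\pi i}\int_{(2)}\frac{H(u,\eta)}{\zq(2u)}P^{u+\kappa}\,du .
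\end{equation}
Here
\[
H(u,\eta)=\int_\T L_t(u)G(u+\kappa,t,\eta)\,d\nu(t),\qquad G(v,t,\eta)=\int_0^\infty K_{it}(\eta x)e^{-x}x^{v-1}dx .
\]

\begin{lemma}\label{lem:H}
For $0\le\Re u\le2$ and $0<\eta\le1$, the function $H(u,\eta)$ is holomorphic in $u$ and continuous in $\eta$, and $H(u,\eta)\ll\E(1/\eta)e^{-|\tau|/2}$.
\end{lemma}

\begin{proof}
Put $v=u+\kappa$, so that $\Re v\ge\frac12$. From $K_{it}(x)=\frac12\int_{\mathbb R}e^{-x\cosh r+itr}dr$ we get
\[
G(v,t,\eta)=\frac{\Gamma(v)}2\int_{\mathbb R}\frac{e^{itr}\,dr}{(1+\eta\cosh r)^v}
=\frac{\Gamma(v+1)}{2it}\int_{\mathbb R}\frac{\eta\sinh r\;e^{itr}\,dr}{(1+\eta\cosh r)^{v+1}},
\]
the second form for $t\ne0$. For the finitely many occurring eigenvalues $\le\frac14$, the first form gives $G\ll\E(1/\eta)e^{-|\tau|}$.

For $t>0$ we move the second integral to $\Im r=\pi/4$. There $|\arg(1+\eta\cosh r)|\le\pi/4$ and $|1+\eta\cosh r|\asymp1+\eta\cosh\Re r$. Hence, uniformly in $\eta$,
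\begin{equation}\label{eq:G}
G(v,t,\eta)\ll t^{-1}e^{-\pi t/4}|\Gamma(v+1)|e^{\pi|\tau|/4}\ll t^{-1}e^{-\pi t/4-2|\tau|/3}.
\end{equation}

It remains to treat the bottom of the continuous spectrum. Let $L^{\mathrm c}$ be $L_t$ at the point $t=0$ of the continuous part. Put $\tilde L_t=L_t-L^{\mathrm c}$ for continuous $t\le1$, and $\tilde L_t=L_t$ otherwise. Then
\begin{equation}\label{eq:Hsplit}
H(u,\eta)=L^{\mathrm c}(u)J(v,\eta)+\int_\T\tilde L_t(u)G(v,t,\eta)\,d\nu,
\end{equation}
where
\[
J(v,\eta)=\int_0^1G(v,t,\eta)\,dt=\Gamma(v+1)\int_0^\infty\frac{\eta\sinh r}{(1+\eta\cosh r)^{v+1}}\Big(\int_0^r\frac{\sin x}x\,dx\Big)dr .
\]
We have $J\ll e^{-|\tau|}$, and $J\to\frac\pi2\Gamma(v)$ as $\eta\to0$. By \eqref{eq:C1}, $\tilde L_t$ cancels the factor $1/t$ in \eqref{eq:G}. The lemma follows from \eqref{eq:poly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For bounded $P$ we estimate \eqref{eq:F} on the line $\Re u=2$. Let $P$ be large. Away from the pole, $\log|\zeta(s)|$ equals $\sum\log|s-\rho|+O(\log(2+|s|))$, where the sum is over the $O(\log(2+|s|))$ zeros with $|\Im(s-\rho)|\le1$ \cite[Theorem~9.6(B)]{Titchmarsh}. So
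\[
1/\zq(2u)\ll(2+|\tau|)^{B},\qquad B=O(\log\log P),\qquad\text{for }\Re u\ge\frac\beta2+\frac1{\log P}.
\]
We move the contour in \eqref{eq:F} to the edge of this region. Since $\int(2+|\tau|)^Be^{-|\tau|/2}d\tau\le B^{O(B)}$, Lemma~\ref{lem:H} gives
\[
\F(P,\eta)\ll\E(1/\eta)P^{\kappa+\frac\beta2}(\log P)^{O(\log\log\log P)} .
\]
Finally $\beta=\frac12$.
\end{proof}

\subsection{Sharp sums}
Theorem~\ref{thm:sharp} is dual to the following estimate.

\begin{proposition}\label{prop:W}
Let $X\ge1$ and $1\le Y\le8X$, and put $\B=X^{k-\frac12}Y^{\frac k2}\E(X/Z)$. If $W$ is smooth and supported in $[\frac12,2]^2$, then
\[
\Sigma(W):=\sum_{m,h}F(h,m)W\Big(\frac mX,\frac hY\Big)\ll X^\epsilon\B\,\|\partial_x\partial_yW\|_2 .
\]
\end{proposition}

\begin{proof}
We may assume that $X$ is large. We write $A\preccurlyeq B$ for $A\ll X^{O(\epsilon)}B$, and call a quantity negligible if it is $O(X^{-A})$ for all $A$. Put $\delta=Y/2X$, $\partial_1=x\partial_x$ and $\partial_2=y\partial_y$. In this proof $v=u+\frac{3k}2-1$.

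Fix a smooth $\omega$ supported in $[\frac15,5]$ and equal to $1$ on $[\frac14,4]$. Expanding in a Fourier series in $(\log x,\log y)\in[-\pi,\pi]^2$, we have
\[
W(x,y)=\omega(x)\omega(y/x)\sum_{n_1,n_2\in\mathbb Z}\hat W(n_1,n_2)x^{in_1}y^{in_2}.
\]
Split the sum into dyadic blocks $T\le1+|n_1|<2T$, $U\le1+|n_2|<2U$. The coefficients in a block have $\ell^2$ norm $O(\|\partial_x\partial_yW\|_2/TU)$.

From now on let $W$ denote a single block, with its cutoffs, scaled so that its coefficients have $\ell^2$ norm $1$. Then
\begin{equation}\label{eq:block}
\|W\|_2\ll1,\qquad\|\partial_1^{\,i}\partial_2^{\,i'}W\|_\infty\ll_{i,i'}(TU)^{1/2}T^iU^{i'} .
\end{equation}
Deligne's bound gives $\Sigma(W)\preccurlyeq\B X(TU)^{1/2}$, which disposes of all blocks with $TU>X^{10}$. There are $O(\log^2X)$ other blocks, so it suffices to prove
\begin{equation}\label{eq:goal}
\Sigma(W)\preccurlyeq\B\,TU\qquad(TU\le X^{10}).
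\end{equation}

\smallskip
\emph{Case 1: $T\le X^\epsilon U^2/\delta$.}
Let
\[
g_u(\xi)=\int_0^\infty W\big(\tfrac12\delta y(\xi+1),y\big)y^{v-1}dy\qquad(\xi\ge1),
\]
which is supported on $\xi\asymp1/\delta$. For $u=\frac12+i\tau$ put $\W(t,\tau)=\check g_u(t)$, and let $v_0=\frac{3k-1}2=\Re v$. We apply Mellin inversion in $h$ and Lemma~\ref{lem:sum}, and move to $\Re u=\frac12$ using \eqref{eq:poly}. This gives
\begin{equation}\label{eq:case1}
\Sigma(W)=(2\pi)^{k-\frac32}\int_\T\int_{\mathbb R}\frac{L_t(u)}{\zq(2u)}\,\W(t,\tau)Y^{v}\,d\tau\,d\nu(t).
\end{equation}
Here $1/\zq(2u)\ll\log(2+|\tau|)$.

We first localize $\W$. Under $W\mapsto\W$, the operator $\partial_1+\partial_2+v_0$ becomes multiplication by $-i\tau$. Since $(\xi+1)\partial_\xi$ corresponds to $\partial_1$ and $2/(\xi+1)=\delta y/x$, the operator \eqref{eq:lap} corresponds to
\[
\mathcal A=(\partial_1+k-\tfrac12)^2-\delta\,\frac yx\,\partial_1(\partial_1+k-1),
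\]
and so $\mathcal A$ becomes multiplication by $-t^2$. By \eqref{eq:block}, each application of $\mathcal A$ costs $O(T^2)$. Each application of $(\partial_1+\partial_2+v_0)^2-\mathcal A$ costs only $O(TU+U^2+\delta T^2)=O(X^\epsilon TU^2)$, because the leading terms $\partial_1^2$ cancel. Hence
\[
\W(t,\tau)\ll_AX^{O(1)}\Big(1+\frac{|t|}T\Big)^{-A}\Big(1+\frac{|t^2-\tau^2|}{X^\epsilon TU^2}\Big)^{-A}.
\]
Put $M=X^{2\epsilon}TU^2$. With negligible error we may restrict \eqref{eq:case1} to $t\in\T_j$ with $j\le X^\epsilon T$, and to $\tau$ in $\Omega_j=\{|\tau^2-j^2|\le M\}$. The set $\Omega_j$ consists of at most two intervals of length $O(M/j)$. On it $(1+|\tau+t|)(1+|\tau-t|)\ll M$, so \eqref{eq:AFE} applies with this $M$.

Next we bound $\W$ in mean square. We have
\[
\int_{\mathbb R}|\check g_u(t)|^2(1+|t|)^{2k-1}dt\preccurlyeq\delta^{2-2k}\int|g_u(\xi)|^2d\xi,
\]
by \eqref{eq:planch} for $|t|\ge1$ and by Cauchy--Schwarz in the definition of $\check g_u$ for $|t|\le1$. The same bound holds for $\check g_u'$. Indeed, the Fourier transform of $\check g_u$ is supported in $|r|\le r_0$ with $r_0\asymp\log X$, so $\check g_u'$ is the convolution of $\check g_u$ with $r_0^2\phi(r_0t)$ for a fixed Schwartz function $\phi$. The Mellin--Plancherel formula gives $\iint|g_u|^2d\xi\,d\tau\ll1/\delta$. Therefore
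\begin{equation}\label{eq:Nj}
\sum_jj^{2k-1}\mathcal N_j^2\preccurlyeq\delta^{1-2k},\qquad\text{where}\quad\mathcal N_j^2=\int_{j-1}^j\int_{\mathbb R}\big(|\W|^2+|\partial_t\W|^2\big)d\tau\,dt .
\end{equation}

Now insert \eqref{eq:AFE} into \eqref{eq:case1}. Apart from a factor $\preccurlyeq Y^{v_0}$, the real $t\in\T_j$ contribute expressions
\begin{equation}\label{eq:piece}
\int_{\Omega_j}\Big|\int_{\T_j\cap\mathbb R}\alpha(t,\tau)\sum_{n\le M'}\frac{\overline{a_\sigma(n)}\rho_{t,\sigma}(n)}{n^{\kappa+\frac12+z\pm i\tau}}\,d\nu(t)\Big|\,d\tau .
\end{equation}
Here $M'\preccurlyeq M$, and $\alpha$ is $\W$ or $\gamma_t(u-z)\W$. By Stirling's formula, $\gamma_t(u-z)$ and its $t$-derivative are $\preccurlyeq1$.

To separate $t$ from $\tau$, write $\alpha(t,\tau)=\alpha(j-1,\tau)+\int_{j-1}^t\partial_{t'}\alpha(t',\tau)\,dt'$. After interchanging integrals, the coefficients appear only through $\rho_I(n)=\int_I\rho_{t,\sigma}(n)\,d\nu$ for sets $I\subset\T_j$ independent of $\tau$. By \eqref{eq:DHW}, \eqref{eq:MVT} and Lemma~\ref{lem:sieve},
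\[
\int_{\Omega_j}\Big|\sum_{n\le M'}\frac{\overline{a_\sigma(n)}\rho_I(n)}{n^{\kappa+\frac12+z\pm i\tau}}\Big|^2d\tau
\preccurlyeq\sum_{n\le M'}\Big(\frac M{jn}+1\Big)|\rho_I(n)|^2\preccurlyeq Mw_j .
\]
Also $\|\alpha(j-1,\cdot)\|_{L^2(\Omega_j)}+\int_{j-1}^j\|\partial_t\alpha(t,\cdot)\|_{L^2(\Omega_j)}dt\preccurlyeq\mathcal N_j$. So Cauchy--Schwarz in $\tau$ shows that \eqref{eq:piece} is $\preccurlyeq(Mw_j)^{1/2}\mathcal N_j$. By \eqref{eq:Nj} and Lemma~\ref{lem:good}, the real spectrum contributes
\[
\preccurlyeq Y^{v_0}M^{1/2}\Big(\sum_{j\le X^\epsilon T}w_jj^{1-2k}\Big)^{1/2}\delta^{\frac12-k}
\preccurlyeq X^{k-\frac12}Y^{\frac k2}(MT)^{1/2}\preccurlyeq\B\,TU .
\]
The finitely many imaginary $t$ with $L_t\not\equiv0$ are treated in the same way, with $I=\{t\}$. For them the definition of $\check g_u$ gives $\|\W(t,\cdot)\|_2\preccurlyeq\delta^{\frac12-k}\E(X/Z)$. This proves \eqref{eq:goal} in Case~1.

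\smallskip
\emph{Case 2: $T>X^\epsilon K^2$, where $K^2=U^2/\delta$.}
Fix $n_2$ and put $\psi(\xi)=\omega(\xi/\delta)(\xi/\delta)^{in_2}$. With $n=n_1+n_2$, the term $(n_1,n_2)$ contributes its coefficient times
\[
\Sigma_n=\frac1{2\pi i}\int_{(1/2)}\frac{D(u,\psi)}{\zq(2u)}\,\tilde\omega(v+in)(2X)^v\,du,
\]
where $\tilde\omega$ is the Mellin transform of $\omega$. Here $|n|\asymp T$. We claim that
\begin{equation}\label{eq:moment}
\int_{|\tau|\asymp T}|D(\tfrac12+i\tau,\psi)|^2d\tau\preccurlyeq\delta^kT^2 .
\end{equation}
Given this, the rapid decay of $\tilde\omega$ and \eqref{eq:poly} yield $\sum_{n}|\Sigma_n|^2\preccurlyeq X^{3k-1}\delta^kT^2\ll\B^2T^2$. Cauchy--Schwarz over $(n_1,n_2)$ then gives $\Sigma(W)\preccurlyeq\B TU^{1/2}$, which implies \eqref{eq:goal}.

To prove the claim, write $\psi=\sum\hat\psi_\ell p_\ell$. For each $i$,
\begin{equation}\label{eq:shape}
K^{-2i}\mathcal D^i\psi\quad\text{has the shape}\quad\omega_1(\xi/\delta)(\xi/\delta)^{in_2},
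\end{equation}
where $\omega_1$ is supported in $[\frac15,5]$ and each of its derivatives is bounded. Hence $\hat\psi_\ell\ll_A(K/\ell)^A$, and the terms with $\ell>KX^{\epsilon/4}$ are negligible. For the other terms $\Lambda_\ell\ll TX^{-\epsilon/2}$, and we apply \eqref{eq:AFE} with $M=T^2$.

The factor $\gamma^{(\ell)}$ prevents us from summing over $\ell$ at once. However, the Pfaff--Saalsch\"utz identity gives
\[
\frac{\gamma^{(\ell)}(s)}{\gamma^{(0)}(s)}=\frac{(1-s+\frac k2)_\ell(\frac{3k}2-s)_\ell}{(s+\frac k2)_\ell(s+\frac{3k}2-1)_\ell}
=\sum_{r\ge0}\frac{(2s-1)_r}{r!\,(s+\frac k2)_r(s+\frac{3k}2-1)_r}\prod_{0\le r'<r}(\Lambda_{r'}-\Lambda_\ell).
\]
At $s=u-z$ the fraction in the $r$-th term has modulus at most $(C/T)^r$, and the product has modulus at most $\Lambda_\ell^r$. So a bounded number of terms gives an error $O(X^{-A})$, for any given $A$. These terms are polynomials in $\Lambda_\ell$. We restore the large $\ell$ and sum over $\ell$, which replaces $\psi$ by the functions $T^{-r}\prod_{r'<r}(\Lambda_{r'}-\mathcal D)\psi$. They again have the shape \eqref{eq:shape}. It is therefore enough to prove \eqref{eq:moment} for partial sums of length $M'\preccurlyeq T^2$ of $R_\sigma(\frac12+z\pm i\tau,\psi_1)$, where $\psi_1$ has this shape.

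Mellin inversion of $\omega_1$ on the imaginary axis separates $h$ from $n$ in $\psi_1(h/n)$. Then Parseval's identity and \eqref{eq:DHW} give
\begin{align*}
\sum_{n\le x}\Big|\sum_{h}a_\sigma(h)c_\sigma(n-h)\psi_1\Big(\frac hn\Big)\Big|^2
&\ll\sup_\alpha\Big|\sum_{n\le x}c_\sigma(n)e(n\alpha)\Big|^2\sum_{h\le5\delta x}|a_\sigma(h)|^2\\
&\ll\delta^kx^{2k+\epsilon}.
\end{align*}
By Deligne's bound for $b_\sigma$, the squared moduli of the first $x$ coefficients of $R_\sigma(\cdot,\psi_1)$ sum to $O(\delta^kx^{1+\epsilon})$. So \eqref{eq:MVT} bounds the integral by $\preccurlyeq\delta^k(T+M')\preccurlyeq\delta^kT^2$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\phi\in C_c^\infty((0,X)\times(0,Y))$ have $\|\phi\|_2=(XY)^{-1/2}$, and put $\Psi(x,y)=\int_x^\infty\int_y^\infty\phi$. By duality it suffices to bound $\sum F(h,m)\Psi(m,h)$. A smooth dyadic partition of unity writes this as a sum of expressions $\Sigma(W)$ at scales $1\le X_1\le2X$ and $1\le Y_1\le\min(2Y,8X_1)$, with
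\[
W(x,y)=\omega_0(x)\omega_0(y)\Psi(X_1x,Y_1y).
\]
By Cauchy--Schwarz, the four terms of $\partial_x\partial_yW$ have squared $L^2$ norms $O(1)$, $O(X_1/X)$, $O(Y_1/Y)$ and $O(X_1Y_1/XY)$. Now apply Proposition~\ref{prop:W} and sum over the scales.
\end{proof}

\section{Nonvanishing results}\label{sec:non}

\subsection{The discrete spectrum}
We separate cusp forms from Eisenstein series by means of one Hecke relation. This device is due to Lindenstrauss and Venkatesh~\cite{LV}. For other nonvanishing results for triple products, see Reznikov~\cite{Reznikov}.

\begin{proposition}\label{prop:occur}
Infinitely many cuspidal eigenvalues occur.
\end{proposition}

\begin{proof}
For $h\ge1$ consider the distribution $\Omega_h(r)=\int_\T\rho_t(h)\cos(tr)\,d\nu$ on $r>0$. Every test function on $r>0$ has the form $\mathcal Ig(\cosh r)$, where $g$ is its fractional derivative of order $k-\frac12$ in the variable $\cosh r$. Put $\xi_m=4m/h-1$. Lemma~\ref{lem:sum} shows that, away from the points $\cosh r=\xi_m$,
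\begin{equation}\label{eq:Omega}
\Omega_h(r)=\frac{(2\pi h)^{\frac12-k}}{\Gamma(\frac12-k)}\sinh r\sum_{1<\xi_m<\cosh r}\frac{b(m)c(2m-h)}{(\cosh r-\xi_m)^{k+\frac12}} .
\end{equation}
In particular $\Omega_h$ vanishes for small $r$.

Choose a prime $p\ge7$ with $p\equiv1\pmod q$. By the Hecke relation there is $n\in\{p,p^2\}$ with $a(n)\ne0$. Put $r_n=\log n$. The Eisenstein series on $\Gamma_0(q)$ are spanned by Hecke eigenfunctions with eigenvalues $\chi(p)p^{it}+\overline\chi(p)p^{-it}$, where $\chi$ has conductor dividing $q$ (see~\cite{Young}). Since $\chi(p)=1$, on the continuous spectrum
\[
\rho_t(n)=(2\cos(tr_n)+e_n)\rho_t(1),\qquad e_p=0,\quad e_{p^2}=1 .
\]
If a cuspidal eigenvalue does not occur, then $\rho_t(1)=\rho_t(n)=0$ and the same relation holds.

Suppose that only finitely many eigenvalues occur. Then
\[
\Omega_1(r_n+r)+\Omega_1(r_n-r)+e_n\Omega_1(r)-\Omega_n(r)
\]
is a finite combination of functions $\cos(tr)$, and so is entire. For small $r$ the last two terms vanish.

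For $h=1$ we have $\xi_m=4m-1$, and the term $m=1$ has coefficient $1$. The number $\cosh r_n=\frac12(n+1/n)$ exceeds $3$ and is not an integer. Let $\Omega^*(r)$ be the right side of \eqref{eq:Omega} for $h=1$, summed over the fixed range $\xi_m<\cosh r_n$. Let $\cosh r_*$ be the largest $\xi_m$ in this range with a nonzero coefficient. Then $\Omega^*$ is analytic for $r>r_*$ and unbounded as $r\downarrow r_*$. The function $\Omega^*(r_n+r)+\Omega^*(r_n-r)$ agrees with an entire function for small $r>0$, and hence for $0<r<r_n-r_*$. But it is unbounded at the right end of this interval, a contradiction.
\end{proof}

\subsection{Poles at zeros of the zeta function}
The functions $L_t$ need not have Euler products, since eigenvalues may be multiple. So we argue from the functional equation alone. For related results on quotients of $L$-functions whose degrees differ by two, see Raghunathan~\cite{Raghunathan}.

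\begin{proposition}\label{prop:pole}
Let $L(u)$ be $D(u,1)$, or $L_t(u)$ for an eigenvalue that occurs. Then $L(u)/\zeta(2u)$ has a pole in $0<\Re u<\frac12$.
\end{proposition}

\begin{proof}
In both cases $L\not\equiv0$; for $D(u,1)$ this is because $F(1,1)=1$. By Lemma~\ref{lem:sieve} and Deligne's bound, applied also to $f_1f_3$, we have
\begin{equation}\label{eq:ms}
\sum_{n\le x}\big(|l(n)|^2+|l^*(n)|^2\big)\ll x^{1+\epsilon}.
\end{equation}
Suppose that there is no such pole. Then $L(u)/\zeta(2u)$ is holomorphic for $\Re u>-1$. It has finite order in vertical strips there, because an entire quotient of entire functions of finite order has finite order. Put
\[
B(s)=\frac{L^*(s)}{\zeta(2s-1)}=\sum_{n\ge1}B_nn^{-s}\qquad(\Re s>1).
\]
If $\zeta(s)=\chi(s)\zeta(1-s)$, then
\begin{equation}\label{eq:B}
B(1-u)=\frac{L(u)}{\zeta(2u)}\cdot\frac{\chi(2u)}{\gamma(u)} .
\end{equation}
Take $\epsilon=\frac1{100}$. Then $B$ is holomorphic in $-\epsilon\le\Re s\le1+\epsilon$, and it is polynomially bounded there by Phragm\'en--Lindel\"of.

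Let $n$ be large, $T=n^2$ and $T_1=T^{9/10}$. Termwise integration gives
\[
\frac1{i\sqrt\pi\,T_1}\int_{(1+\epsilon)}B(s)n^se^{(s+iT)^2/T_1^2}ds=\sum_mB_m\Big(\frac mn\Big)^{iT}e^{-\frac14T_1^2\log^2(n/m)}=B_n+O(1).
\]
We move the line to $\Re s=-\epsilon$ and use \eqref{eq:B} with $u=1+\epsilon+i\tau$. The range outside $T/2\le\tau\le2T$ contributes $O(1)$. Inside it, Stirling's formula gives
\[
\chi(2u)/\gamma(u)=C_1\tau^{\frac12+2\epsilon}e^{i(2\tau\log\tau+C_2\tau)}\big(1+O(1/\tau)\big)
\]
with $C_2$ real. Expand $L(u)/\zeta(2u)$ in its absolutely convergent Dirichlet series. In each term the phase has second derivative $2/\tau$, so the second derivative test bounds the $\tau$-integral by $O(T^{1+2\epsilon})$. Hence
\[
B_n\ll1+T^{1+2\epsilon}/T_1\ll n^{1/4}.
\]

On the other hand $l^*(n)=\sum_{d^2\mid n}d\,B_{n/d^2}$. Let $n_0$ be least with $B_{n_0}\ne0$. For primes $p\nmid n_0$ we find
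\[
l^*(n_0p^2)=pB_{n_0}+O(p^{1/2}).
\]
So $\sum_{n\le x}|l^*(n)|^2\gg x^{3/2}/\log x$, which contradicts \eqref{eq:ms}.
\end{proof}

\subsection{Proofs of the remaining theorems}
To isolate one zero we use a kernel that contains the zeta function as a factor, as in Pintz~\cite{Pintz}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L$ be one of the two functions $D(u,1)$ and $L_{t_0}(u)$, where $\lambda_0=\frac14+t_0^2$. Let $u_0$ be a pole given by Proposition~\ref{prop:pole}, and let $m_0\ge0$ be the order of vanishing of $L$ at $u_0$. Then
\[
e^{u^2}(2u-1)\zq(2u)(u-u_0)^{-m_0-1}
\]
is entire. It is the Mellin transform of a function $\Upsilon$ that decays faster than any power at $0$ and at $\infty$. We use \eqref{eq:F} and Lemma~\ref{lem:H}, and move the contour to $\Re u=0$. For $P_1\ge1$ this gives
\begin{equation}\label{eq:detect}
\begin{split}
\int_0^\infty\Upsilon(x)\frac{\F(xP_1,\eta)}{(xP_1)^\kappa}\frac{dx}x
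&=\frac1{2\pi i}\int_{(2)}\frac{e^{u^2}(2u-1)H(u,\eta)}{(u-u_0)^{m_0+1}}P_1^u\,du\\
&=P_1^{u_0}Q_\eta(\log P_1)+O(\E(1/\eta)).
\end{split}
\end{equation}
Here $Q_\eta$ is a polynomial of degree at most $m_0$, with constant term
\[
A(\eta)=\operatorname*{Res}_{u=u_0}\frac{e^{u^2}(2u-1)H(u,\eta)}{(u-u_0)^{m_0+1}} .
\]

Suppose that $|\F(P',\eta)|\le c\,\E(1/\eta)P'^{\,\kappa+\Re u_0}$ for all $P'\in[P^{1-\epsilon/2},P^{1+\epsilon/2}]$. For all other $P'$ we have $\F(P',\eta)\ll\E(1/\eta)P'^{\,\kappa+2}$. So \eqref{eq:detect} gives
\[
Q_\eta(x\log P)\ll(c+o(1))\,\E(1/\eta)\qquad(|x-1|\le\epsilon/4)
\]
as $P\to\infty$, uniformly in $\eta$. All norms on polynomials of degree at most $m_0$ are equivalent, so $A(\eta)\ll_\epsilon(c+o(1))\E(1/\eta)$. Consequently, if
\begin{equation}\label{eq:good}
|A(\eta)|\gg\E(1/\eta)
\end{equation}
and $P$ is large, then some $P'$ in the above interval has $|\F(P',\eta)|\gg_\epsilon\E(1/\eta)P'^{\,\kappa+\Re u_0}$. Here $\Re u_0\ge\frac{1-\beta}2=\frac14$.

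It remains to show that for every $R=X/Y$ there is $R'\asymp R$ such that \eqref{eq:good} holds at $\eta=1/(1+4R')$, for one of the two choices of $L$. Then $x=P'/4\eta$ and $y=P'/(1-\eta)$ have the required properties.

For bounded $R$ take $L=D(\cdot,1)$. We have $\F(P,1)=(2\pi P)^{\frac12-k}\sum F(h,m)e^{-4m/P}$, and therefore
\[
H(u,1)=(2\pi)^{\frac12-k}\,2^{1-u-\frac{3k}2}\,\Gamma(u+\tfrac{3k}2-1)\,D(u,1).
\]
So $A(1)\ne0$, and by continuity \eqref{eq:good} holds for all $R'$ up to some $R_0>0$. Take $R'=\min(R,R_0)$.

For large $R$ take $L=L_{t_0}$. The expansion of $K_{it}$ at the origin shows that, as $\eta\to0$,
\begin{gather*}
G(v,t,\eta)=\frac12\sum_\pm\Gamma(\pm it)\Gamma(v\mp it)(\eta/2)^{\mp it}+o(1)\quad(t\ne0),\\
G(v,0,\eta)=\Gamma(v)\log(1/\eta)+O(1).
\end{gather*}
If $\lambda_0\le\frac14$, the term $t_0$ dominates \eqref{eq:Hsplit}. Then $H(u,\eta)/\E(1/\eta)$ tends, uniformly near $u_0$, to a nonzero multiple of $\Gamma(u+\kappa-|t_0|)L_{t_0}(u)$. So \eqref{eq:good} holds for all small $\eta$.

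If $\lambda_0>\frac14$, average $\eta^{it_0}H(u,\eta)$ over $\log\eta$ in an interval of length $B$ inside $(-\infty,0]$, and let $B\to\infty$. In \eqref{eq:Hsplit}, the average of $\eta^{it_0}J$ tends to zero because $J$ has a limit. The average of $\eta^{it_0}G(v,t,\eta)$ tends to zero for each $t>0$ other than $t_0$. These limits are uniform in the position of the interval. By \eqref{eq:G} and dominated convergence, the average of $\eta^{it_0}H(u,\eta)$ tends to a nonzero multiple of $\Gamma(u+\kappa-it_0)L_{t_0}(u)$. So the average of $\eta^{it_0}A(\eta)$ has a nonzero limit. For a large fixed $B$, every such interval therefore contains a point where \eqref{eq:good} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
The hypothesis gives $\F(P,\eta)\ll_\eta P^{\kappa+1/4}$ for $0<\eta<1$, and $\F$ decays rapidly as $P\to0$. Taking Mellin transforms,
\[
H(u,\eta)/\zeta^{(2)}(2u)\ll_\eta(\Re u-\tfrac14)^{-1}\qquad(\tfrac14<\Re u\le2).
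\]
Suppose that $2u$ is a multiple zero of $\zeta$. Then $H(u,\eta)=0$ for all $0<\eta<1$.

Put $\mathcal K(x)=\int_\T L_t(u)K_{it}(x)\,d\nu$. Then $\eta^{u+\kappa}H(u,\eta)$ is the Laplace transform of $\mathcal K(x)x^{u+\kappa-1}$ at $1/\eta$, so $\mathcal K\equiv0$. As in the proof of Lemma~\ref{lem:sum}, it follows that $\int L_t(u)\check g(t)\,d\nu=0$ for all $g$ in that lemma. The functions $\check g$ include the Fourier transforms of all even test functions, and $\Gamma_0(2)$ has no exceptional eigenvalues. So the tempered measure $L_t(u)\,d\nu(t)$ vanishes. In particular $L_t(u)=0$ on the continuous spectrum.

We now compute $L_t(u)$ there. The function $V_t$ is a combination of $E(z,\frac12+it)$ and $E(2z,\frac12+it)$, where $E$ has level $1$. The isometry $z\mapsto1/(2\bar z)$ fixes $V$ and exchanges these two series. Hence
\[
\rho_t(h)=\alpha(t)\big(d_t(h)+\sqrt2\,d_t(h/2)\big),\qquad d_t(h)=\sum_{h_1h_2=h}(h_1/h_2)^{it},
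\]
with $\alpha$ real-analytic for $t>0$. The constant term of $V$ decays at infinity, and it is nonzero because $a(2)=-24$. So $\alpha\not\equiv0$. With $x=2^{-u}$, a computation of Euler factors gives
\[
L_t(u)=\alpha(t)L(u+it,\Delta)L(u-it,\Delta)\Big(1-x^2+\sqrt2\,x\big(2^{-\kappa}a(2)-2x\cos(t\log2)\big)\Big),
\]
where $L(s,\Delta)=\sum a(n)n^{-s-\kappa}$. Each factor is analytic in $t>0$ and not identically zero. This is a contradiction.
\end{proof}

\end{document}
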